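\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{All Chern Numbers of $s$-wave Topological Superfluids in Triangular Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every Chern number that on-site $s$-wave pairing, a uniform Zeeman field and time-reversal-invariant spin-orbit hopping of a given range can produce in a two-component Fermi gas on a triangular lattice. If the allowed hopping vectors fill a convex lattice polygon whose area is $A$ primitive cells, the possible values are exactly the integers from $-A$ to $A$. One fixed hopping pattern realizes all of them as the chemical potential and the Zeeman field are varied. Second-neighbor hopping, used earlier to obtain a chiral $f$-wave superfluid with three Majorana edge modes, supports up to nine modes and all sixteen of Kitaev's classes. For weak attraction, each of these topological phases is the self-consistent mean-field ground state among uniformly paired states.
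\end{abstract}

\maketitle

\section{Introduction}

A gapped chiral topological superfluid (TSF) in two dimensions is labeled by its Chern number $\mathcal C$. This integer counts the chiral Majorana edge modes, its parity decides whether a vortex binds an unpaired Majorana fermion, and its value modulo 16 fixes the statistics of vortices \cite{Read,Kitaev}. Such states can be produced from ordinary $s$-wave pairing with the help of spin-orbit coupling (SOC) and a Zeeman field (ZF) \cite{Zhang,Sato,Sau}. It is therefore natural to ask which Chern numbers this mechanism can reach.

Hao \emph{et al.} \cite{Hao} obtained a chiral $f$-wave TSF with $\mathcal C=3$ in a triangular optical lattice with first- and second-neighbor hopping. The same value occurs in hole-doped semiconductors \cite{Mao} and in triangular Rashba superlattices \cite{Lu}. Values up to $|\mathcal C|=4$ were found on the square lattice with second-neighbor hopping \cite{Iskin} and, recently, in planar germanium \cite{Coppini}. Other routes to high Chern numbers use several layers \cite{Huang}, more spin components \cite{Hou} or long-range couplings \cite{Rontynen}.

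The limits imposed by the hopping range have been studied mostly for two-band insulators. There $\mathcal C$ is a signed count of Dirac points \cite{Sticlet}, and dilating a short-range model to range $r$ gives $\mathcal C\propto r^2$ \cite{Udagawa}. The closest work to ours is by Arriagada Cort\'es and Juri\v{c}i\'c \cite{AJ}. Using Bernshtein's root count and residue sum rules, they found the maximal Chern number of an isotropic two-band square-lattice family, shell by shell, through thirteenth neighbors. They left a formula for arbitrary range open.

Here we solve the corresponding problem for the four-band superfluid at every range. The attainable Chern numbers are
\begin{equation}
\mathcal C=-A,\,-A+1,\,\dots,\,A, \label{main}
\end{equation}
where $A$ is the area of the polygon of allowed hopping vectors, in primitive cells. All of them occur in the phase diagram of a single lattice model. For hopping through the first six neighbor shells of the triangular lattice, $A=3,9,12,24,27,36$, respectively. The upper bound uses the same root count as Ref.~\cite{AJ}. Our main contribution is a construction that attains it, and every smaller value, for every polygon and without breaking time reversal in the hopping.

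Section II defines the model, constructs the required SOC and dispersion, and gives an explicit second-neighbor example. Section III adds the $s$-wave interaction, proves Eq.~(\ref{main}), and treats self-consistency and the Majorana modes. Section IV concludes.

\section{Construction and Model Hamiltonian}

Let $\Lambda$ be the triangular lattice with nearest-neighbor vectors $\bs_1=(1,0)$ and $\bs_{2,3}=(-1/2,\pm\sqrt3/2)$. Let $P=-P$ be a convex polygon with vertices in $\Lambda$ that contains the $\bs_j$. We write $A(Q)$ for the area of a polygon $Q$ in primitive cells, and $A=A(P)$. The most general translation- and time-reversal-invariant hopping with displacements in $P$, together with a uniform ZF, is
\begin{equation}
H_0=\sum_{\bk}c^\dag_{\bk}\left[\xi_{\bk}+\mathbf g_{\bk}\cdot\boldsymbol\sigma-h\sigma_z\right]c_{\bk}. \label{H0}
\end{equation}
The spin $z$ axis is chosen along the ZF, and $\xi=\varepsilon-\mu$. The dispersion $\varepsilon$ is a real combination of $\cos\bk\cdot\bp$, and each component of $\mathbf g=(a,b,g_z)$ is a real combination of $\sin\bk\cdot\bp$, with $\bp\in P\cap\Lambda$.

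We call a zero of the spin-flip part $\bG=(a,b)$ in the Brillouin zone (BZ) a \emph{node}. Its \emph{index} $\nu$ is the winding number of $a+ib$ around it. A node is nondegenerate if the Jacobian of $\bG$ is nonzero there, and then $\nu$ is the sign of the Jacobian. In this section we prove the following statement.

\emph{Proposition. For every $P$ there is an odd $\bG$ whose nodes are all nondegenerate, with $A$ of each index, and an even $\varepsilon_0$ that vanishes at all nodes with the same index as $\Gamma=(0,0)$ and at no other node. Both have harmonics in $P$.}

We build $P$ one edge segment at a time. At each step we multiply $\bG$ by a function that vanishes on a line and then perturb the product, in the spirit of Harnack's construction of real curves \cite{Harnack}. The difficulty is that oddness forces nodes at the four time-reversal-invariant momenta (TRIM), and the new line cannot avoid these points.

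\emph{Counting nodes.} Take primitive vectors $\bv_i\in\Lambda$, not all parallel, and form the sum of segments
\begin{equation}
Q=\sum_i\left[-\tfrac12\bv_i,\tfrac12\bv_i\right],\qquad \bw=\sum_i\bv_i .
\end{equation}
Let $L(Q)$ be the span of $e^{i\bk\cdot\bp}$ with $\bp\in Q\cap(\Lambda+\bw/2)$. A reciprocal-lattice translation multiplies all these functions by a common sign, so nodes and indices are well defined on the BZ. The polygon $P$ has this form with $\bw\in2\Lambda$: take the $\bv_i$ to be the primitive steps along half of its boundary.

The odd real elements of $L(Q)$ are spanned by the functions $\sin\bk\cdot\bp$. Since $Q$ contains a translate of a primitive lattice triangle, the differences of the $\bp$ generate $\Lambda$. Hence all these sines vanish at a real or complex $\bk$ if and only if $\bk$ is a TRIM with $\bk\cdot\bw\in2\pi\mathbb Z$. We call such a point \emph{pinned}. At a pinned point the gradients of the sines are $\pm\bp$ and span the plane. At an unpinned TRIM all the gradients vanish, so no nondegenerate node lies there.

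Sard's theorem, applied away from the pinned points, now shows that a generic odd real pair has only nondegenerate nodes. Bernshtein's theorem \cite{Bernshtein} states that two Laurent polynomials with exponents in a lattice polygon have at most twice its area in isolated common zeros in $(\mathbb C\setminus\{0\})^2$. A nondegenerate node is such a zero, so
\begin{equation}
\#\{\text{nondegenerate nodes}\}\le2A(Q). \label{BKK}
\end{equation}

We call an odd real pair from $L(Q)$ \emph{full} if it has two properties:

(i) All its nodes are nondegenerate, and there are $A(Q)$ of each index.

(ii) On the nodes of either index, together with any one further node, the values of a function in $L(Q)$ can be prescribed arbitrarily.

Fullness survives small perturbations. Moreover, it suffices to exhibit $A(Q)$ nondegenerate nodes of each index that obey (ii). After a small generic perturbation, Eq.~(\ref{BKK}) excludes any others.

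\emph{Two segments.} For nonparallel $\bv_1,\bv_2$, put $\theta_i=\bk\cdot\bv_i$ and
\begin{equation}
\bG=\left(\sin\tfrac{\theta_1}{2}\cos\tfrac{\theta_2}{2},\ \cos\tfrac{\theta_1}{2}\sin\tfrac{\theta_2}{2}\right). \label{base}
\end{equation}
The nodes lie at $(\theta_1,\theta_2)=(0,0)$ and $(\pi,\pi)$ modulo $2\pi$, with opposite nonzero Jacobians. Each of the two sets has $A(Q)$ points and is a coset of the group dual to $\Lambda/(\mathbb Z\bv_1+\mathbb Z\bv_2)$. The shifted harmonics $\bp+\bw/2$ include a representative of every element of this quotient. Discrete Fourier inversion therefore gives arbitrary values on either set. Each of the functions $\sin\frac{\theta_1}{2}\sin\frac{\theta_2}{2}$ and $\cos\frac{\theta_1}{2}\cos\frac{\theta_2}{2}$ vanishes on one set and nowhere on the other, which supplies the further value. Thus the pair (\ref{base}) is full.

\emph{Adding a segment.} Let $\bG$ be full for $Q$, let $\bv$ be primitive, and let $Q'=Q+[-\bv/2,\bv/2]$. The closed line $\ell$ defined by $\bk\cdot\bv=\pi$ modulo $2\pi$ contains two TRIM.

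\emph{Lemma. Suppose that, if both TRIM on $\ell$ are nodes of $\bG$, they have the same index. Then $Q'$ has a full pair. If neither is a node of $\bG$, both are nodes of the new pair, with a common index that we may prescribe.}

To prove this, choose a lattice basis with $\bv=(1,0)$ and dual coordinates $\bk=(x,y)$. Then $\ell$ is $x=\pi$, and its TRIM are at $y=0,\pi$. Let $n\ge1$ be the height of $Q$, so that
\begin{equation}
A(Q')=A(Q)+n .
\end{equation}
Both TRIM are pinned for $Q$ if $\bw\equiv0$ modulo $2\Lambda$, and neither is if $\bw\equiv\bv$. In these two cases $n$ is even. Otherwise exactly one is pinned.

On $\ell$, the elements of $L(Q)$ and $L(Q')$ are homogeneous forms of degree $n$ in $e^{iy/2}$ and $e^{-iy/2}$. Every such form is the restriction of an element of $L(Q')$, because each row of allowed harmonics meets $Q'$ in a segment of length at least one.

We first perturb $\bG$ slightly so that the forms $a|_\ell$ and $b|_\ell$ have no common complex root except the pinned TRIM. To do so, make $a|_\ell$ nonzero, and then make $b$ nonzero at its finitely many other roots. This is possible at finite $y$ by the characterization of pinned points. At $e^{iy}=0,\infty$ we use $\sin\bk\cdot\bp$ with $\bp$ a top vertex of $Q$.

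The pinned nodes are nondegenerate, so the greatest common divisor of the two forms has $d\le2$ simple roots, at $y=0$ or $\pi$. It therefore divides $\sin ny$, a form of degree $2n$. Two coprime binary forms of degree $n-d$ generate all forms of degree at least $2(n-d)-1$, in particular those of degree $2n-d$. Hence, for either sign, there is a pair $\bG_1=(a_1,b_1)$ from $L(Q')$ with
\begin{equation}
W(y):=(ab_1-ba_1)\big|_\ell=\pm\sin ny. \label{W}
\end{equation}

We may replace $\bG_1$ by its real part. The function $ab_1-ba_1$ changes sign under $x\to x+2\pi$. Replacing $\bG_1(\bk)$ by $-\bG_1(-\bk)$ thus turns $W(y)$ into $-W(-y)=W(y)$, and we may also take $\bG_1$ odd.

Now put $u=\cos(x/2)$ and consider the odd real pair
\begin{equation}
\bG_\delta=u\,\bG+\delta\,\bG_1
\end{equation}
from $L(Q')$, with $\delta>0$ small. Near $\ell$ we use $(u,y)$ as coordinates, and for the rest of this proof we measure all indices in their orientation. Choose the sign in Eq.~(\ref{W}) so that $\sgn W'$ equals the index at each node of $\bG$ on $\ell$. If there are two such nodes this is consistent, because their indices agree and $n$ is even. The implicit function theorem gives three kinds of nondegenerate nodes of $\bG_\delta$.

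(a) Each node of $\bG$ off $\ell$ persists with the same index.

(b) Let $W(y_0)=0$ and $\bG(0,y_0)\ne0$. Then $\bG_1=-u_0\bG$ at this point for a unique real $u_0$. With $u=\delta\tilde u$,
\begin{equation}
\bG_\delta/\delta\ \to\ \tilde u\,\bG(0,y)+\bG_1(0,y)
\end{equation}
locally in $C^1$. The limit vanishes at $(u_0,y_0)$, and its Jacobian there is
\[
\bG\times(u_0\,\partial_y\bG+\partial_y\bG_1)=W'(y_0).
\]
This gives one node of index $\sgn W'(y_0)$.

(c) Let $(0,y_0)$ be a node of $\bG$, with derivative matrix $D$ and $J=\det D$. Write $\bG_1(0,y_0)=D(\kappa_1,\kappa_2)^T$. Then $W'(y_0)=-J\kappa_1$, so our choice of sign gives $\kappa_1<0$. With $(u,y-y_0)=\sqrt\delta\,(\tilde u,\tilde y)$,
\begin{equation}
\bG_\delta/\delta\ \to\ D\,(\tilde u^2+\kappa_1,\ \tilde u\tilde y+\kappa_2)^T
\end{equation}
locally in $C^1$. The limit has two real zeros $\pm(\tilde u_0,\tilde y_0)$ with $\tilde u_0=\sqrt{-\kappa_1}$. Both have Jacobian $2\tilde u_0^2J$, so both inherit the old index.

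Each old node and each zero of $W$ thus accounts for one new node, with the corresponding sign. Since $W$ has $n$ zeros of each slope, we obtain $A(Q)+n=A(Q')$ nodes of each index.

To check (ii), take all new nodes of one index and one further node. We must show that evaluations at these points are linearly independent on $L(Q')$. Whenever both members of a pair (c) are present, replace their evaluations by their mean and by their difference divided by $2\sqrt\delta$. As $\delta\to0$ the functionals converge to three types:
\begin{itemize}
\item evaluations at old nodes off $\ell$;
\item derivatives $\tilde u_0\partial_u+\tilde y_0\partial_y$ at old nodes on $\ell$;
\item evaluations at no more than $n+1$ distinct points of $\ell$.
\end{itemize}

Apply a linear relation among these limits to $uf$, with $f\in L(Q)$. The third type gives zero. The first two give nonzero multiples of the values of $f$ at the old nodes of one index and at most one further node. By (ii) for $Q$, their coefficients vanish. The remaining coefficients vanish too, because forms of degree $n$ take arbitrary values at $n+1$ points. The limits are independent, so (ii) holds for small $\delta$.

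Finally, suppose neither TRIM on $\ell$ is a node of $\bG$. Then both are pinned for $Q'$ and are nodes of type (b). They have the same index because $n$ is even, and the sign in Eq.~(\ref{W}) is free. This proves the Lemma.

\emph{Ordering the segments.} The hypothesis of the Lemma matters only when the sum of the vectors already used lies in $2\Lambda$. Let $\alpha,\beta,\gamma$ be the nonzero classes of $\Lambda/2\Lambda$, with $\alpha+\beta+\gamma=0$. Let $N_\alpha,N_\beta,N_\gamma$ count the vectors $\bv_i$ of $P$ in each class. These three numbers have the same parity, since $\bw\in2\Lambda$.

If they are odd, add the vectors in the order
\[
\alpha,\ \gamma^{N_\gamma-1},\ \beta^{N_\beta},\ \alpha^{N_\alpha-1},\ \gamma,
\]
where exponents count consecutive vectors of one class. If they are even and at least two classes occur, say $\alpha$ and $\beta$, use
\[
\alpha,\ \gamma^{N_\gamma},\ \beta,\ \alpha^{N_\alpha-2},\ \beta^{N_\beta-1},\ \alpha .
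\]
In both sequences the first two vectors are nonparallel, and no partial sum lies in $2\Lambda$ before the end.

If only one class occurs, start with any two nonparallel vectors. Every line $\ell$ then contains the same two TRIM. They have equal indices for the pair (\ref{base}), and again after every second step by the last sentence of the Lemma.

In all cases we reach a full pair for $P$. Before the last step $\bw\equiv\bv$, so we can give two TRIM the index opposite to that of $\Gamma$. If $P$ has only two segments, Eq.~(\ref{base}) already has this property.

\emph{The dispersion.} Let $S$ be the set of nodes with the index of $\Gamma$, and $S'$ the set of the others. Oddness of $\bG$ gives $S=-S$. Let $V$ be the space of even real functions in $L(P)$ that vanish on $S$, and let $Z$ be their common zero set.

By (ii), for each $\bk'\in S'$ there is a real $f\in L(P)$ with $f|_S=0$ and $f(\bk')=1$. Its even part lies in $V$, and its odd part $f_o$ also vanishes on $S$. If $\bk'$ is a TRIM, then $f_o(\bk')=0$, so $\bk'\notin Z$. Since $S'$ contains a TRIM, $V\ne0$ and the closed set $Z$ has empty interior.

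If some $\bk'\in S'$ lies in $Z$, then $f_o(\bk')=1$. Choose $\bk''\notin Z$ close to $\bk'$ and replace
\begin{equation}
\bG(\bk)\ \to\ \bG(\bk)-\frac{f_o(\bk)}{f_o(\bk'')}\,\bG(\bk'').
\end{equation}
This small odd perturbation preserves fullness, leaves $S$ fixed, and moves the node $\bk'$ to $\bk''$. Nodes already outside $Z$ stay outside. After finitely many such moves $S'\cap Z$ is empty, and a generic $\varepsilon_0\in V$ vanishes nowhere on $S'$. This proves the Proposition.

\emph{An explicit second-neighbor model.} For the range used in Ref.~\cite{Hao}, where $A=9$, a suitable model can be written down directly. Put $k_j=\bk\cdot\bs_j$ and $(q_1,q_2,q_3)=(k_2-k_3,\,k_3-k_1,\,k_1-k_2)$. Take $g_z=0$ and
\begin{align}
\varepsilon&=-2\sum_jt_j\cos k_j-2t'\sum_j\cos q_j,\nonumber\\
a&=\lambda\,(2\sin q_1-\sin q_2-\sin q_3),\nonumber\\
b&=\sqrt3\,\lambda\,(\sin q_2-\sin q_3), \label{model}
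\end{align}
with any $\lambda\neq0$. This is ordinary Rashba SOC on the second-neighbor bonds.

The nodes satisfy $\sin q_1=\sin q_2=\sin q_3$. Because $\sum_jq_j=0$, the solutions modulo $2\pi$ are $(0,0,0)$, the permutations of $(0,\pi,\pi)$, and $\pm\frac{2\pi}3(1,1,1)$. The Jacobian is $9\lambda^2\sum_{i<j}\cos q_i\cos q_j$, so their indices are $+1$, $-1$ and $+1$.

Each solution has three preimages in the BZ. In the coordinates $(k_1,k_2,k_3)$, let $K=\frac{2\pi}3(1,1,1)$, $M_1=(0,\pi,\pi)$ and $X_1=\frac{2\pi}3(0,1,-1)$. Define $M_j$ and $X_j$ by cyclic permutation, with the zero in position $j$. Table~\ref{tab} lists the resulting 18 nodes.

\begin{table}[t]
\caption{Nodes of the model (\ref{model}), with $T=t_1+t_2+t_3$. The last column gives $\varepsilon/t_0$ for $(t_1,t_2,t_3,t')=(2,3,4,15)\,t_0$, in the order $j=1,2,3$.}
\label{tab}
\begin{tabular}{lcccc}
\hline\hline
Node & Number & $\nu$ & $\varepsilon$ & $\varepsilon/t_0$\\
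\hline
$\Gamma$ & 1 & $+1$ & $-6t'-2T$ & $-108$\\
$\pm K$ & 2 & $+1$ & $-6t'+T$ & $-81$\\
$M_j\pm K$ & 6 & $-1$ & $2t'-T+2t_j$ & $25,27,29$\\
$M_j$ & 3 & $-1$ & $2t'+2T-4t_j$ & $40,36,32$\\
$\pm X_j$ & 6 & $+1$ & $3t'+T-3t_j$ & $48,45,42$\\
\hline\hline
\end{tabular}
\end{table}

\section{Topological Superfluids and Majorana Fermions}

We now add the on-site attraction $-U\sum_in_{i\uparrow}n_{i\downarrow}$ and decouple it with a uniform singlet order parameter $\Delta\ge0$. Hartree shifts are understood to be included in $\mu$ and $h$. In the basis $(c_{\bk\uparrow},c_{\bk\downarrow},c^\dag_{-\bk\downarrow},-c^\dag_{-\bk\uparrow})$ the Bogoliubov--de Gennes Hamiltonian is
\begin{equation}
\mathcal H(\bk)=(\xi+\mathbf g\cdot\boldsymbol\sigma)\tau_z-h\sigma_z+\Delta\tau_x . \label{BdG}
\end{equation}

For $g_z=0$ its eigenvalues $\pm E_+$ and $\pm E_-$ obey the standard relations \cite{Sato,Iskin}
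\begin{align}
E_+^2+E_-^2&=2(\xi^2+\Delta^2+h^2+|\bG|^2),\nonumber\\
E_+^2E_-^2&=(\zeta+\Delta^2)^2+4\Delta^2|\bG|^2, \label{spec}
\end{align}
where $\zeta=\xi^2-h^2-|\bG|^2$. For $\Delta>0$ the gap therefore closes only at a node with $\xi^2+\Delta^2=h^2$.

\emph{The Chern number.} Allow any $g_z$, and assume that $\mathcal H$ has no zero eigenvalue in the BZ. Its spectrum at $\Gamma$ is symmetric about zero, so it has two negative eigenvalues everywhere. With a local orthonormal basis $\psi_1,\psi_2$ of the negative-energy subspace, we use the convention of Ref.~\cite{Hao},
\begin{equation}
\mathcal C=\frac1{2\pi}\sum_{n=1,2}\int_{\rm BZ}d^2k\ 2\,{\rm Im}\langle\partial_{k_x}\psi_n|\partial_{k_y}\psi_n\rangle .
\end{equation}

Suppose first that the nodes $\bk_i$ are nondegenerate. Away from them write $a+ib=|\bG|e^{i\phi}$. Then $\mathcal H=e^{-i\phi\sigma_z/2}\mathcal H_Re^{i\phi\sigma_z/2}$ with $\mathcal H_R$ real. Locally we may take $\psi_n=e^{-i\phi\sigma_z/2}\chi_n$ with $\chi_n$ real, which gives
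\begin{equation}
i\sum_n\langle\psi_n|d\psi_n\rangle=m\,d\phi,\quad m=\tfrac12\sum_n\langle\psi_n|\sigma_z|\psi_n\rangle .
\end{equation}
The function $m$ is smooth on the whole BZ, and $m\,d\phi$ is globally defined off the nodes. Stokes' theorem then gives $\mathcal C=\sum_i\nu_i\,m(\bk_i)$.

At a node $\sigma_z$ is conserved, and the two energies with $\sigma_z=+1$ are $-h\pm R$, where $R^2=(\xi+g_z)^2+\Delta^2$. If $R>|h|$, one of the two negative states has each spin and $m=0$. If $R<|h|$, both have spin $\sgn h$ and $m=\sgn h$. Therefore
\begin{equation}
\mathcal C=\sgn(h)\sum_{i:\ R(\bk_i)<|h|}\nu_i . \label{chern}
\end{equation}
The formula extends to isolated degenerate nodes, since a small perturbation splits each into nondegenerate nodes with the same total index.

For $g_z=0$, Eq.~(\ref{chern}) sums the Chern-number jumps found by Iskin \cite{Iskin}. It counts the nodes whose level $\varepsilon(\bk_i)$ lies in the window
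\begin{equation}
I=\left(\mu-\sqrt{h^2-\Delta^2},\ \mu+\sqrt{h^2-\Delta^2}\right), \label{window}
\end{equation}
which is empty for $|h|<\Delta$. Any bounded open interval can be selected by choosing $\mu$ and $h$.

\emph{Theorem. Every gapped Hamiltonian (\ref{BdG}) with hopping in $P$ has $|\mathcal C|\le A$. Conversely, there is one hopping pattern in $P$ such that, for every $\Delta>0$, each integer from $-A$ to $A$ is the Chern number on an open gapped region of the $(\mu,h)$ plane.}

For the bound, perturb $\bG$ within its range so that all nodes are nondegenerate, without closing the gap. The indices of a vector field on a torus sum to zero. By Eq.~(\ref{BKK}) there are then at most $A$ nodes of each index, and Eq.~(\ref{chern}) gives $|\mathcal C|\le A$. Only the range of the spin-flip hopping enters this argument.

For the converse, take $\bG$ and $\varepsilon_0$ from the Proposition, set $g_z=0$, and let
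\begin{equation}
\varepsilon=\varepsilon_0-\sum_{j=1}^3\eta_j\cos k_j
\end{equation}
with small generic $\eta_j>0$. The levels of the $A$ nodes in $S$ lie in a short interval containing no level of $S'$. The lowest of them belongs to $\Gamma$ alone. The three numbers $\cos k_j$ determine $\bk$ up to sign, so each of these levels belongs to at most two nodes.

Let $N_l$ be the number of nodes in the lowest $l$ levels of $S$. A window containing just these levels gives $|\mathcal C|=N_l$. Raising its lower edge past $\Gamma$ gives $|\mathcal C|=N_l-1$. The $N_l$ increase from 1 to $A$ in steps of at most two, so every value from 0 to $A$ occurs. Reversing $h$ reverses $\mathcal C$. By Eq.~(\ref{spec}) the spectrum is gapped whenever the edges of $I$ avoid the node levels, which is an open condition. This proves the Theorem and Eq.~(\ref{main}).

\emph{Dependence on the range.} If all hoppings up to distance $r$ are allowed, $P$ lies between disks of radii $r-O(1)$ and $r$. Hence
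\begin{equation}
|\mathcal C|_{\max}=\frac{2\pi}{\sqrt3}\,r^2+O(r).
\end{equation}
Rotating and dilating a nearest-neighbor model gives at most $3r^2$. The difference first appears at fourth neighbors, $r=\sqrt7$, where dilation gives 21 and the true maximum is 24.

The proofs use only the relation $\bs_1+\bs_2+\bs_3=0$ among lattice generators, so they apply to other Bravais lattices as well. On the square lattice with $r=5$ they give $|\mathcal C|_{\max}=74$, compared with 51 for the two-band family of Ref.~\cite{AJ}. In a two-band model the nodes are selected by the sign of one trigonometric polynomial, and sum rules can forbid a perfect selection \cite{AJ}. The window (\ref{window}) has two edges, and the Proposition shows that this is enough to select exactly the nodes of one index. The problem of arbitrary range for the two-band family is a different one and is not settled here.

\emph{Second-neighbor hopping.} Consider the model (\ref{model}) with the amplitudes of Table~\ref{tab}, in units of $t_0$. With the upper edge of $I$ at 41, the lower edges
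\[
38,\ 34,\ 30,\ 28,\ 26,\ 24
\]
give $|\mathcal C|=1,2,3,5,7,9$. With the upper edge at 38, the lower edges $28,26,24$ give $|\mathcal C|=4,6,8$. Together with $h\to-h$ and the trivial phase at $|h|<\Delta$, these are all 19 allowed values.

The maximum does not require anisotropy. For $t_j=t$ and $t'>0$, Table~\ref{tab} shows that a window containing exactly the nine negative nodes exists throughout $-t'<t<t'/2$.

In the model of Ref.~\cite{Hao}, by comparison, $a\propto\prod_j\sin(k_j/2)$ and $b\propto\prod_j\sin(q_j/2)$. Its only nodes are $\Gamma$, with index $\pm3$, and the three $M$ points, with index $\mp1$ each. It is thus limited to $\mathcal C=0,\pm3$.

Equation~(\ref{chern}) also changes one assignment made there. For the parameters of that paper at $\mu_4=0.45t$, one has $|\xi_M|\approx0.48t$, $|\xi_\Gamma|\approx3.3t$ and $\sqrt{h^2-\Delta^2}\approx0.57t$. This state, classified there as a normal superfluid, is a TSF with $|\mathcal C|=3$ and reversed chirality.

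\emph{Self-consistency.} A topological window needs $|h|>\Delta$, so we must check that pairing survives the ZF. Let $g_z=0$. Fix $\mu$ and $h$ so that no node has $|\xi|=|h|$ and the nodes with $|\xi|<|h|$ have nonzero total index. Let $\xi_*$ be the largest value of $|\xi|$ among those nodes. At zero temperature the mean-field energy per site is
\begin{equation}
\Omega(\Delta)=\frac{\Delta^2}{U}-\tfrac12\langle F_\Delta\rangle+\langle\xi\rangle,\quad F_\Delta=E_++E_-,
\end{equation}
where the brackets denote a BZ average. Turning on $\Delta$ shifts each eigenvalue by at most $\Delta$. Thus $\Omega(\Delta)-\Omega(0)\ge\Delta^2/U-\Delta$, so minimizers exist and satisfy $\Delta\le U$.

To exclude $\Delta=0$, note from Eq.~(\ref{spec}) that
\[
\tfrac12(F_\Delta^2-F_0^2)=\Delta^2+\sqrt{(\zeta+\Delta^2)^2+4\Delta^2|\bG|^2}-|\zeta|,
\]
which is nonnegative. Where $\zeta\ne0$,
\begin{equation}
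\lim_{\Delta\to0}\frac{F_\Delta-F_0}{\Delta^2}=\frac{1}{F_0}\left(1+\sgn\zeta+\frac{2|\bG|^2}{|\zeta|}\right). \label{limit}
\end{equation}

The function $\zeta$ is negative at the nodes with $|\xi|<|h|$. It is positive at the other nodes, which exist because all indices sum to zero. Hence $\zeta$ vanishes somewhere on each of an open family of parallel segments. At every such zero $\bG\neq0$, since no node has $|\xi|=|h|$. Because $\nabla\zeta$ and $F_0$ are bounded, the integral of Eq.~(\ref{limit}) diverges on each segment, and therefore over the BZ. This is the Cooper divergence.

Fatou's lemma now gives $[\Omega(\Delta)-\Omega(0)]/\Delta^2\to-\infty$, so every minimizer has $0<\Delta\le U$. If
\begin{equation}
0<U<\sqrt{h^2-\xi_*^2},
\end{equation}
the window (\ref{window}) at the minimizer contains exactly the nodes with $|\xi|<|h|$, and the spectrum is gapped. Every nonzero Chern number in Eq.~(\ref{main}) is therefore realized at the global minimum of $\Omega$ for weak enough attraction. For example, the model of Table~\ref{tab} with $\mu=32.5t_0$ and $h=8.5t_0$ has $\mathcal C=-9$ for all $0<U<4t_0$.

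\emph{Majorana modes.} By the bulk-edge correspondence, an edge carries a net number $|\mathcal C|$ of chiral Majorana modes. An isolated elementary vortex binds an unpaired Majorana zero mode exactly when $\mathcal C$ is odd. When fermion parity is gauged, the vortex has topological spin $e^{i\pi\mathcal C/8}$, up to the orientation convention \cite{Read,Kitaev}.

The values $-9,\dots,9$ cover every residue modulo 16. All sixteen of Kitaev's classes, eight of them non-Abelian, thus appear in the $(\mu,h)$ phase diagram of the single model in Table~\ref{tab}. They were previously realized in a family of exactly solvable spin models \cite{Chulli}. Within the class (\ref{BdG}) on the triangular lattice, second neighbors are the shortest range for which this is possible, since nearest neighbors give $|\mathcal C|\le3$.

\section{Conclusions}

We have found the complete set of Chern numbers of a two-component $s$-wave superfluid with a uniform ZF and time-reversal-invariant hopping of any finite range. The largest equals the area of the hopping polygon, and one lattice model passes through all allowed values. At the range of the chiral $f$-wave proposal \cite{Hao}, this raises the number of chiral Majorana edge modes from three to the optimal nine and makes all sixteen vortex classes available.

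The general construction uses anisotropic hopping and successive small parameters. It proves that the gap is open but gives no useful lower bound on its size. The explicit model requires strong second-neighbor tunneling, as discussed for driven lattices in Ref.~\cite{Iskin}, and we have not designed a laser configuration for it. The self-consistency result is a mean-field statement about uniform pairing and does not exclude competing modulated states. Finding the largest gap compatible with a given Chern number and range is the next step toward experiment.

\end{document}
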